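# Hamiltonian cycles in face lattices: counterexamples in every dimension $d\ge4$, and a proof for simple and simplicial polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrooznia, Brenner, Merino, Mütze, Rieck and Verciani conjectured that the cover graph of the face lattice of every polytope is Hamiltonian. They proved this in dimension at most 3 and for several special families. We disprove the conjecture in every dimension $d\ge4$. Our cover graphs have no 2-factor, and every path misses a constant fraction of the faces. We also prove the conjecture for all simple and all simplicial polytopes.

## 1. Introduction

For a convex polytope $P$, let $\Gamma(P)$ be the cover graph of its face lattice. Its nodes are the faces of $P$, including $\emptyset$ and $P$. Two faces are adjacent if one is a facet of the other. We call the edges of a cover graph *arcs*, to distinguish them from edges of polytopes.

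Behrooznia, Brenner, Merino, Mütze, Rieck and Verciani [2, Conjecture 1] conjectured that $\Gamma(P)$ has a Hamiltonian cycle whenever $\dim P\ge1$. They proved this for:

- polytopes of dimension at most 3;
- simplices, hypercubes, permutahedra, $B$-permutahedra, associahedra, cyclic polytopes, and graph associahedra of chordal graphs;
- quotientopes, with an indicated extension to type $B$.

To my knowledge, these are the best previous results. The next targets proposed in [2] include 4-polytopes and graph associahedra of non-chordal graphs. We prove two theorems.

**Theorem A.** *For every $d\ge4$ there are a constant $c_d>0$ and $d$-polytopes $P$ with arbitrarily many faces such that $\Gamma(P)$ has no 2-factor, and every path in $\Gamma(P)$ misses at least a fraction $c_d$ of the faces of $P$.*

Thus the conjecture holds for all $d$-polytopes if and only if $d\le3$.

**Theorem B.** *If $P$ is a simple or simplicial polytope of dimension at least 1, then $\Gamma(P)$ has a Hamiltonian cycle.*

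Theorem B covers every family in the second item above, as well as the graph associahedra of all graphs. Its proof applies to all shellable simplicial spheres. It carries out the suggestion in [2] of maintaining an invariant along a shelling.

The idea behind Theorem A is easiest to see for $d=4$. We construct a polytope with many facets that are prisms. Any two of these prisms share at most one vertex, each prism vertex lies in five prisms, and each prism edge lies in only one 2-face outside its prism. A 2-factor must then join every prism edge to a vertex or a 2-face of a prism, and there are too few of these.

The geometric constructions are inspired by deformed products [1] and projected products of polygons [5, 6], but use no results from those papers. Besides basic polytope theory, we use two standard facts.

- **Shellability** [3]. The boundary complex of a polytope is shellable.
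- **Connected sums** [4, Section 3.2]. Suppose two $d$-polytopes each have a specified simplex facet. After a projective transformation, they can be glued along these facets to form a convex polytope. Its proper faces are the proper faces of the two summands, except for the glued facet.

Sections 2–4 prove Theorem A. Section 5, which is independent of them, proves Theorem B.

**Notation.** We write $[n]=\{1,\dots,n\}$, and $C_n$ for an $n$-gon with vertices $1,\dots,n$ in cyclic order. A *fibre in direction $i$* of a Cartesian power is a subset obtained by fixing all coordinates except the $i$th. Distinct fibres share at most one point. The linear part of an affine function $h$ is $\vec h$. We often identify a face with its vertex set.

## 2. Caps and a counting obstruction

Write points of $\mathbb R^d$ as $(s,b,z)$ with $z\in\mathbb R^{d-2}$. Vectors of the form $(0,0,z)$ are called *vertical*.

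**Definition.** A *cap* in $\mathbb R^d$ consists of a finite nonempty set $V\subset\mathbb R^d$ and a finite family $H$ of affine functions such that:

- **(C1)** $b=s^2$ on $V$, and $s$ is injective on $V$;
- **(C2)** every $h\in H$ is nonnegative on $V$;
- **(C3)** some vertical vector $o$, called an *axis*, satisfies $\vec h(o)>0$ for all $h\in H$.

By (C1), every point of $V$ is a vertex of $\operatorname{conv}V$. Put $V(h)=\{v\in V:h(v)=0\}$ and $Z(h)=\operatorname{conv}V(h)$. Then $Z(h)$ is a face of $\operatorname{conv}V$.

To obtain a polytope from a cap, choose a ball containing $V$ in its interior. The open set $\Omega=\{x:h(x)>0\text{ for all }h\in H\}$ contains $v+\lambda o$ for $v\in V$ and $\lambda>0$, so it meets the boundary of the ball. A sufficiently fine inscribed simplicial polytope $\Sigma$ therefore contains $V$ in its interior and has two facets inside $\Omega$. Fix such a $\Sigma$ and put
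$$P(V,H)=\{x\in\Sigma:h(x)\ge0\text{ for all }h\in H\}.$$
This $d$-polytope has two simplex facets disjoint from $\operatorname{conv}V$.

Our obstruction is the usual counting condition for a 2-factor in a bipartite graph. Let $A$ be a set of faces of a polytope whose dimensions all have the same parity, and let $N$ be a set of faces of the other parity. Let $e(A,\overline N)$ count the arcs from $A$ to faces outside $N$, and define
$$\operatorname{def}(A,N)=2|A|-2|N|-e(A,\overline N).$$
Every subgraph $G$ of the cover graph with maximum degree at most 2 satisfies
$$\sum_{F\in A}\deg_G F\le 2|N|+e(A,\overline N)=2|A|-\operatorname{def}(A,N).\tag{1}$$

**Lemma 1.** *Let $P=P(V,H)$ for a cap in $\mathbb R^d$. Suppose $\operatorname{def}(A,N)>0$, where the members of $A$ are nonempty faces of dimension at most $d-2$ contained in $\operatorname{conv}V$. Then Theorem A holds in dimension $d$.*

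*Proof.* We may assume that every member of $N$ has a neighbour in $A$. Form a connected sum $P_q$ of a chain of $q$ copies of $P$, using the two simplex facets disjoint from $\operatorname{conv}V$. The faces in the $q$ copies of $A$ remain distinct and keep exactly their old neighbours. Hence the unions $A_q,N_q$ of the copies of $A,N$ satisfy $\operatorname{def}(A_q,N_q)\ge q$.

By (1), $\Gamma(P_q)$ has no 2-factor. If a path visits $a$ members of $A_q$, then (1) gives $2a-2\le2|A_q|-q$. For $q\ge4$, the path therefore misses at least $q/2-1\ge q/4$ faces. Finally, $P_q$ has at most $q$ times as many faces as $P$. ∎

**Lemma 2.** *Let $(V,H)$ be a cap in $\mathbb R^d$ and $P=P(V,H)$. Let $h\in H$ be such that $Q=Z(h)$ is a simple $(d-1)$-polytope. Suppose that for each facet $R$ of $Q$ we are given $h_R\in H$ with $Q\cap\{h_R=0\}=R$. Then $Q$ is a facet of $P$.*

*Let $F$ be a nonempty proper face of $Q$. Suppose that the only members of $H$ vanishing identically on $F$ are $h$ and the $h_R$ with $R\supseteq F$. Then $F$ has exactly one neighbour in $\Gamma(P)$ that is not a face of $Q$, namely*
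$$F^+=\{x\in P:h_R(x)=0\text{ for all }R\supseteq F\}.$$

*Proof.* We have $Q\subseteq P$, and the inequalities $h_R\ge0$ define $Q$ inside the hyperplane $h=0$. So $Q$ is a facet.

Near a relative interior point of $F$, the polytope $P$ is defined by $h\ge0$ and the inequalities $h_R\ge0$ for $R\supseteq F$. Their linear parts are independent because $Q$ is simple. The faces covering $F$ are thus obtained by dropping one of the corresponding equations. Dropping $h_R=0$ gives a face of $Q$, and dropping $h=0$ gives $F^+$. All faces covered by $F$ are faces of $Q$. ∎

Functions $h_R$ can always be added to a cap. Choose an affine function $g$ that is nonnegative on $Q$ and satisfies $Q\cap\{g=0\}=R$. For small $\delta>0$, the function $h+\delta g$ satisfies (C2) and (C3), and its zeros in $V$ are exactly the vertices of $R$. We call it a *tilt* of $h$ about $R$.

**Definition.** A *system* in $\mathbb R^d$ consists of:

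- a cap whose sets $Z(h)$, called *cells*, are distinct simple $(d-1)$-polytopes;
- a nonempty set $A$ of $k$-faces of cells, for some $1\le k\le d-2$, each contained in only one cell.

Let $N(A)$ be the set of faces of cells that cover, or are covered by, a member of $A$. The *ratio* of the system is $|N(A)|/|A|$.

**Lemma 3.** *If there is a system in $\mathbb R^d$ with ratio less than $1/2$, then Theorem A holds in dimension $d$.*

*Proof.* Add a tilt for every facet of every cell. The function defining a cell, and all its tilts, are positive at the points of $V$ outside that cell. Since each $F\in A$ lies in only one cell, Lemma 2 applies to it. Thus $e(A,\overline{N(A)})\le|A|$, and
$$\operatorname{def}(A,N(A))\ge|A|-2|N(A)|>0.$$
Apply Lemma 1. ∎

## 3. Products of caps, and dimensions 4 and 5

### 3.1 A product that preserves the dimension

**Lemma 4.** *Let $(V,H)$ and $(V',H')$ be caps in $\mathbb R^d$, where $d\ge4$. There is a cap in $\mathbb R^d$, with points labelled bijectively by $V\times V'$, such that:*

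1. *each row $V\times\{x'\}$ is the image of $V$, and each column $\{x\}\times V'$ is the image of $V'$, under an affine automorphism of $\mathbb R^d$ respecting the labels;*
2. *its functions are the transported copies of $H$, one for each row, and of $H'$, one for each column;*
3. *each function is positive at all points outside its row or column.*

*Proof.* Write points as $x=(s,b,u,w,a)$ and $x'=(s',b',u',w',a')$, with $a,a'\in\mathbb R^{d-4}$. Change vertical coordinates in each cap and rescale the functions so that their coefficient of $w$, respectively $w'$, is 1. By applying $(s,b)\mapsto(s+c,b+2cs+c^2)$, we may also assume $s\ge1$ on $V$.

For $\varepsilon,\mu\in(0,1]$, define $\Phi(x,x')=(S,B,U,W,X)$ by
$$
\begin{aligned}
S&=s'+\mu s, & B&=b'+2\mu ss'+\mu^2b,\\
U&=s+\varepsilon(u+u'), & W&=b+2\varepsilon su'+\varepsilon^2(w'-w),\\
X&=a+a'.
\end{aligned}
$$
If either argument is fixed, $\Phi$ is an affine automorphism in the other, since its matrix is triangular with nonzero diagonal. We take the points $\Phi(V\times V')$ and transport the functions by these automorphisms.

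We choose $\varepsilon$ small first, and then $\mu$ small. On $V\times V'$ we have $B=S^2$, and $S$ is injective for small $\mu$. It remains to prove property 3 and to show that $o=(0,0,-1,-1,0)$ is an axis.

*Columns.* Fix $x_0=(s_0,s_0^2,u_0,w_0,a_0)\in V$. The inverse of $\Phi(x_0,\cdot)$ satisfies
$$u'=\frac{U-s_0}{\varepsilon}-u_0,\qquad
\varepsilon^2w'=W-2s_0U+s_0^2+2\varepsilon s_0u_0+\varepsilon^2w_0.$$
Its other coordinates have bounded coefficients. Hence every transported function $\tilde h$ of this column satisfies
$$\varepsilon^2\tilde h=W-2s_0U+s_0^2+O(\varepsilon)$$
coefficientwise, uniformly in $\mu$. At a point $\Phi(x,x')$ of the new set, the right side is $(s-s_0)^2+O(\varepsilon)$. Its linear part at $o$ is $2s_0-1+O(\varepsilon)$. For small $\varepsilon$, the first quantity is positive whenever $x\ne x_0$, and the second is positive.

*Rows.* Fix $x_0'\in V'$. At a point with $B=S^2$, put $\tilde s=(S-s_0')/\mu$. The inverse of $\Phi(\cdot,x_0')$ at this point is given by
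$$s=\tilde s,\quad b=\tilde s^2,\quad u=\frac{U-\tilde s}{\varepsilon}-u_0',\quad
w=w_0'+\frac{\tilde s^2+2\varepsilon\tilde su_0'-W}{\varepsilon^2},\quad a=X-a_0'.$$
Let $h\in H$ have coefficients $p$ at $b$ and $\alpha$ at $u$. The value of its transported copy $\tilde h$ is then
$$(\varepsilon^{-2}+p)\tilde s^2+\text{an affine function of }(\tilde s,U,W,X),$$
with coefficients independent of $\mu$. The linear part of $\tilde h$ at $o$ is $\varepsilon^{-2}-\alpha\varepsilon^{-1}$. For small $\varepsilon$, this number and $\varepsilon^{-2}+p$ are both positive.

Now fix $\varepsilon$ and let $\mu\to0$. At every point of another row, $|\tilde s|\to\infty$ while $U,W,X$ stay fixed. Hence $\tilde h$ is positive there for small $\mu$. ∎

Iterating Lemma 4 gives the *$r$th power* of a cap $(V,H)$. It lies in the same $\mathbb R^d$, and its points are labelled by $V^r$. Each fibre is an affine copy of $V$ and carries a copy of $H$ that is positive outside the fibre.

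### 3.2 Dimension 4

For $m\ge3$, let
$$\Pi_m=\operatorname{conv}\{(t,t^2,|t|):t=\pm1,\dots,\pm m\}\subset\mathbb R^3.$$
It consists of the points $z$ with $(z_2,z_3)\in\operatorname{conv}\{(i^2,i):i\in[m]\}$ and $|z_1|\le z_3$. So it is combinatorially a prism over an $m$-gon. It is simple and has $2m$ vertices, $3m$ edges and $m+2$ facets. Its facet inequalities are
$$z_3\pm z_1\ge0,\qquad z_2-(2i+1)z_3+i(i+1)\ge0\quad(1\le i<m),\tag{2}$$
together with $-z_2+(m+1)z_3-m\ge0$. We call the first two facets its *bases*.

Place the vertices of $\Pi_m$ in the hyperplane $x_4=0$ of $\mathbb R^4$. With the single function $x_4$, they form a cap. Take its $r$th power, and let $A$ be the set of all edges of all cells. Distinct cells share at most one vertex, so this is a system, which we denote by $\mathcal S(m,r)$. It satisfies
$$|A|=3m\,r(2m)^{r-1},\qquad |N(A)|=(2m)^r+(m+2)\,r(2m)^{r-1}.$$
The ratio of $\mathcal S(21,5)$ is $157/315<1/2$. By Lemma 3, **Theorem A holds for $d=4$.**

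### 3.3 Dimension 5

In this dimension we apply Lemma 1 directly. Let $\Pi=\Pi_5$, and let $f_0$ be its one facet not listed in (2). Put
$$\tau(z)=11+z_1,\qquad\theta(z)=121+22z_1+z_2.$$
On the ten vertices of $\Pi$, the function $\tau$ is injective, $6\le\tau\le16$, and $\theta=\tau^2$. Define
$$V=\{(s,s^2,z):z\text{ a vertex of }\Pi,\ s=40j\pm\tau(z),\ j\in[n]\}\subset\mathbb R^5.$$
Let $H$ consist of the six functions of $z$ in (2) and the functions
$$h_j=b-80js+1600j^2-\theta(z)\qquad(j\in[n]).$$
On $V$ we have $h_j=(s-40j)^2-\tau(z)^2$. This vanishes at the twenty points with index $j$ and is positive at the others. The vector $(0,0,-1,20,2)$ is an axis, so $(V,H)$ is a cap.

In the coordinates $(s,z)$ on the hyperplane $h_j=0$,
$$Z(h_j)=\{(s,z):z\in\Pi,\ |s-40j|\le\tau(z)\}.$$
This is combinatorially $\Pi\times I$, where $I$ is a segment. It is a simple 4-polytope with 20 vertices, 40 edges, 29 two-dimensional faces and 9 facets. The functions in (2) cut out its six facets $f\times I$ with $f\ne f_0$.

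Take the $r$th power of this cap, and call the copies of the $Z(h_j)$ cells. Each fibre contains $n$ disjoint cells. If there are $c$ cells in total, then there are $20c/r$ points. For each cell, add tilts about its three remaining facets. Let $P$ be the polytope of the resulting cap.

Lemma 2 applies to every proper face $F$ of a cell with $\dim F\ge1$. Indeed, functions belonging to other fibres vanish on at most one vertex of $F$. Within its own fibre, the functions $h_j$ and the tilts belonging to other cells are positive on $F$.

Let $A$ consist of all edges and 3-faces of cells, so $|A|=49c$. In each cell, call the following twelve faces *special*:

- the six 3-faces $f\times I$ with $f\ne f_0$;
- the six edges $v\times I$ with $v$ a vertex of $\Pi$ outside $f_0$.

For a special face $F$, the face $F^+$ is defined only by copies of the functions (2). Consequently, corresponding special faces in the $n$ cells of a fibre have the same $F^+$.

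Let $N$ consist of all vertices and 2-faces of cells, the cells themselves, and the faces $F^+$ for special $F$. Then
$$|N|\le\Big(\frac{20}{r}+29+1+\frac{12}{n}\Big)c,\qquad e(A,\overline N)\le37c.$$
Therefore
$$\operatorname{def}(A,N)\ge\Big(1-\frac{40}{r}-\frac{24}{n}\Big)c,$$
which is positive for $r=n=65$. By Lemma 1, **Theorem A holds for $d=5$.**

## 4. Higher dimensions

### 4.1 Multiplying cells by polygons

In the next lemma, points of $\mathbb R^{d+2}$ are written $(x,\xi)\in\mathbb R^d\times\mathbb R^2$. The *direction space* of a polytope is the linear space parallel to its affine hull.

**Lemma 5.** *Let $d\ge4$, and let $(V,H)$ be a cap in $\mathbb R^{d+2}$ with axis $o\in\mathbb R^d\times\{0\}$. Let $H=H_1\sqcup\dots\sqcup H_L$, and let $\gamma_1,\dots,\gamma_L\in\mathbb R^2$ be distinct unit vectors. Suppose that every $h\in H_i$ satisfies:*

- **(a)** *$\vec h(o)=1$, and $\vec h(0,\xi)=\langle\gamma_i,\xi\rangle$ for all $\xi$;*
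- **(b)** *$\dim Z(h)=d-1$, and the direction space of $Z(h)$ meets $E=\mathbb Ro+(\{0\}\times\mathbb R^2)$ only in $0$.*

*Then for every even $n\ge4$ there is a cap in $\mathbb R^{d+2}$ with points labelled by $V\times[n]^L$, as follows. It has one function for each pair $(h,\ell)$, where $h\in H_i$ and $\ell$ is a fibre of $[n]^L$ in direction $i$. This function vanishes exactly at the points of $V(h)\times\ell$. Their convex hull is combinatorially $Z(h)\times C_n$, with the given labelling.*

*Proof.* Define vertical planes $\Lambda_i\subset E$ and vectors $o_i\in\Lambda_i$ by
$$\Lambda_i=\{(0,\xi)-\langle\gamma_i,\xi\rangle o:\xi\in\mathbb R^2\},\qquad o_i=o-(0,\gamma_i).$$
We add the factors $[n]$ in steps $j=1,\dots,L$. Functions in $H_i$, and those later derived from them, have *class $i$*. Before step $j$ we have a cap with axis $o$ such that:

- **(I)** for each function $h$ of class $i\ge j$, the linear part $\vec h$ vanishes on $\Lambda_i$, and (b) holds;
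- **(II)** for each function $h$ of any class $i$, we have $\vec h(o_k)>0$ for all $k\ne i$.

These conditions hold initially, since $\vec h(o_k)=1-\langle\gamma_i,\gamma_k\rangle$ for $h\in H_i$.

Consider step $j$, and let $V'$ be the current point set. Choose linear coordinates $z=(a,u,w)$ on the vertical space, with $a\in\mathbb R^{d-2}$, so that $\Lambda_j=\{a=0\}$ and $o_j$ is the unit vector in direction $w$. For $t\in[n]$, define the affine automorphism
$$\Psi_t(s,b,a,u,w)=\big(Mt+(-1)^ts,\ \ M^2t^2+2(-1)^tMts+b,\ \ a,\ \ u+Ks,\ \ w-Kb\big).$$
Its linear part fixes every vertical vector. The new point with label $(v,t)\in V'\times[n]$ is $\Psi_t(v)$. We choose $K$ large first, and then $M$ large. Condition (C1) holds once $M>2\max_{V'}|s|$.

*Functions of class different from $j$.* Write such a function as $h=p_0+p_1s+p_2b+\alpha(z)$, with $\alpha$ linear. Let $\beta$ and $\omega$ be its coefficients at $u$ and $w$. By (II), $\omega>0$.

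Replace $h$ by the $n$ functions $h\circ\Psi_t^{-1}$. At a point $(\sigma,\sigma^2,z')$, the $t$th function has value
$$p_0+(p_1-K\beta)\tilde s+(p_2+K\omega)\tilde s^2+\alpha(z'),\qquad \tilde s=(-1)^t(\sigma-Mt).$$
Take $K$ large enough that $p_2+K\omega>0$. At a new point $(v,t')$ with $t'\ne t$, we have $|\tilde s|\to\infty$ as $M\to\infty$, while $z'$ stays fixed. Thus, for large $M$, the function is nonnegative on the new points and vanishes exactly on $V'(h)\times\{t\}$. Since vertical vectors are fixed, (I), (II) and positivity on $o$ are preserved.

*Functions of class $j$.* By (I), such a function has the form $h=\bar h\circ\pi$, where $\pi(s,b,a,u,w)=(s,b,a)\in\mathbb R^d$. Put $Q=Z(h)$. By (b), $\pi$ maps $\operatorname{aff}Q$ bijectively onto the hyperplane $\bar h=0$.

The maps
$$\pi_K(s,b,a,u,w)=(s+u/K,\ b-w/K,\ a)$$
tend to $\pi$. For large $K$, the map $\pi_K$ therefore sends $\operatorname{aff}Q$ bijectively onto a hyperplane $\bar h_K=0$, where we can choose $\bar h_K\to\bar h$. Then $\bar h_K\circ\pi_K$ vanishes on $V'(h)$ and is positive on the rest of $V'$. Replace $h$ by
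$$h^*(s,b,a,u,w)=\bar h_K(u/K,\,-w/K,\,a).$$
For every $t$ we have $h^*\circ\Psi_t=\bar h_K\circ\pi_K$. So $h^*$ is nonnegative on the new points and vanishes exactly on $V'(h)\times[n]$. On vertical vectors, its linear part tends to $\vec h$ as $K\to\infty$. Hence (II) and positivity on $o$ are preserved.

*The combinatorial type of $Z(h^*)$.* Write $\Psi_t=(q_t,\zeta)$, where $q_t$ consists of the first two coordinates. The map $\zeta$ does not depend on $t$. It is injective on $\operatorname{aff}Q$, because $\pi_K$ factors through it.

For a vertex $v$ of $Q$, the points $q_1(v),\dots,q_n(v)$ lie in this order on the parabola $b=s^2$. The lower edges of their convex hull have slopes $M(2t+1)$ for $1\le t<n$. The upper edge has slope $M(n+1)$, because $n$ is even. These slopes do not depend on $v$, so all these labelled polygons have the same normal fan.

Consequently, for a linear functional $\psi$ on $\mathbb R^2$, the set $J$ of indices maximizing $\psi(q_t(v))$ is a face of $C_n$ independent of $v$. Every nonempty face $J$ arises in this way. Fix $t_0\in J$. A linear functional $(\psi,\phi)$ is maximized over $Z(h^*)$ exactly on $F\times J$, where $F$ is the face of $Q$ maximizing the affine function $\psi\circ q_{t_0}+\phi\circ\zeta$. Since $\zeta$ is injective on $\operatorname{aff}Q$, every nonempty face $F$ arises for a suitable $\phi$. Thus $Z(h^*)$ is combinatorially $Q\times C_n$.

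This completes step $j$. After $L$ steps we have the required cap. ∎

**Lemma 6.** *A system of ratio $\rho$ in $\mathbb R^d$, $d\ge4$, yields a system of ratio at most $\rho+2/n$ in $\mathbb R^{d+2}$ for every even $n\ge4$.*

*Proof.* Scale the functions so that $\vec h(o)=1$. Choose $L=n$ distinct unit vectors $\gamma_i\in\mathbb R^2$. Apply Lemma 5 to the points $V\times\{0\}$ and the classes
$$H_i=\{h(x)+\langle\gamma_i,\xi\rangle:h\in H\}.$$
Condition (a) is immediate. Condition (b) holds because the direction space of a cell is $\ker\vec h\times\{0\}$.

The new cells are the simple polytopes $Q\times\ell$, where $Q$ is an old cell and $\ell$ is any fibre of $[n]^n$, regarded as an $n$-gon. Let $A'$ consist of the faces $F\times e$, where $F\in A$ and $e$ is an edge of a fibre. Each lies in only one cell, since $F$ determines $Q$ and $e$ determines $\ell$.

The neighbours of $F\times e$ in its cell have the form $G\times e$ with $G\in N(A)$, or $F\times\{p\}$ with $p\in[n]^n$, or $F\times\ell$. There are $n^{n+1}$ edges $e$, $n^n$ points $p$, and $n^n$ fibres $\ell$. Hence
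$$|A'|=|A|\,n^{n+1},\qquad |N(A')|\le|N(A)|\,n^{n+1}+2|A|\,n^n.\qquad∎$$

Starting from $\mathcal S(21,5)$, Lemmas 3 and 6 prove **Theorem A for all even $d\ge4$.** For odd $d\ge7$, it now suffices to prove the following.

### 4.2 Dimension 7

**Lemma 7.** *There is a system in $\mathbb R^7$ with ratio less than $1/2$.*

*Proof.* Put $n=18$.

*Step 1: products of polygons that share edges.* Apply the construction of Lemma 6 to $\mathcal S(n,n)$, and let $Y\subset\mathbb R^6$ be the resulting point set. If $D$ is a base of a prism of $\mathcal S(n,n)$ and $\ell$ is a fibre of $[n]^n$, then $D\times\ell$ is a face of $\operatorname{conv}Y$ of type $C_n\times C_n$. Call these faces *blocks*, and let $L$ be their number. A *square* of a block is a product of two edges.

In $\mathcal S(n,n)$, every point lies in exactly $n$ bases, and two bases share at most one point. The fibres of $[n]^n$ have the same two properties. Therefore:

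$$\text{each square lies in exactly one block, and each edge of a block lies in exactly }n\text{ blocks.}\tag{3}$$

*Step 2: coordinates on $\mathbb R^6$.* The direction space of a block has dimension 4. By (C1) it projects onto the $(s,b)$-plane, so it meets the four-dimensional vertical space in a plane. A generic vertical plane meets each of these finitely many planes only in $0$. After a linear change of vertical coordinates, we can thus write points as $(y,\xi)\in\mathbb R^4\times\mathbb R^2$ so that $y$ maps the affine hull of every block bijectively onto $\mathbb R^4$.

For a block $T$, the affine functions vanishing on $T$ form a two-dimensional space. Taking the coefficient vector of $\xi$ is an isomorphism from this space to $\mathbb R^2$. Since $T$ is a face, the functions in this space that are positive on $Y\setminus T$ form a nonempty open cone. We can therefore choose
$$g_T(y,\xi)=g_T'(y)+\langle\gamma_T,\xi\rangle,$$
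vanishing on $T$ and positive on $Y\setminus T$, so that the $\gamma_T$ are distinct unit vectors.

*Step 3: a cap in $\mathbb R^7$.* The points $(y(p),0)$ for $p\in Y$, with the single function $x_5$, form a cap in $\mathbb R^5$. Take its $r$th power, where $r=|Y|$. Denote its points by $x(\mathbf p)$ for $\mathbf p\in Y^r$, and its axis by $o$. Each fibre $\varphi$ of $Y^r$ has a function $h_\varphi$ vanishing exactly at the points of $\varphi$. Scale it so that $\vec h_\varphi(o)=1$. For small $\delta>0$, lift the points to
$$\Big(x(\mathbf p),\ \delta\sum_{j=1}^r\xi(p_j)\Big)\in\mathbb R^5\times\mathbb R^2.$$

Let $\varphi$ have direction $i$. On $\varphi$, the point $x(\mathbf p)$ is the image of $y(p_i)$ under an affine isomorphism from $\mathbb R^4$ onto the hyperplane $h_\varphi=0$. This hyperplane is transversal to $o$. Hence, for each block $T$, there is an affine function $k_{\varphi,T}$ on $\mathbb R^5$, constant along $o$, such that
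$$k_{\varphi,T}(x(\mathbf p))=g_T'(y(p_i))-\sum_{j\ne i}\langle\gamma_T,\xi(p_j)\rangle\qquad(\mathbf p\in\varphi).$$
Here we use that the sum is constant on $\varphi$. Define
$$h_{\varphi,T}(x,\xi)=h_\varphi(x)+\delta k_{\varphi,T}(x)+\langle\gamma_T,\xi\rangle.$$
At a lifted point, its value is $\delta g_T(p_i)$ if $\mathbf p\in\varphi$. Otherwise it is $h_\varphi(x(\mathbf p))+O(\delta)$, which is positive for small $\delta$.

These functions and the lifted points form a cap with axis $(o,0)$. The face $T^\varphi=Z(h_{\varphi,T})$ is an affine copy of $T$, with vertex set $\{\mathbf p\in\varphi:p_i\in T\}$. Assign $h_{\varphi,T}$ to class $T$. Condition (a) of Lemma 5 holds with $d=5$. So does (b), because the projection to $\mathbb R^5$ maps $\operatorname{aff}T^\varphi$ bijectively onto the hyperplane $h_\varphi=0$.

*Step 4: the system.* Lemma 5 gives a cap in $\mathbb R^7$ with cells $T^\varphi\times\ell$, where $\ell$ is a fibre of $[n]^L$ in direction $T$. Each cell has type $C_n\times C_n\times C_n$. Their number is
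$$c=r|Y|^{r-1}Ln^{L-1}=|Y|^rLn^{L-1}.$$
Let $A$ consist of the 2-faces of cells that are products of two edges and one vertex, in any order. Each lies in only one cell, as the following two cases show.

- For a face $\text{square}\times\{t\}$, the square determines $\varphi$ and, by (3), the block $T$. Then $\ell$ is the fibre through $t$ in direction $T$.
- For a face $e\times e'$, where $e$ is an edge of $T^\varphi$ and $e'$ is an edge of $\ell$, the edge $e$ determines $\varphi$. The edge $e'$ determines $\ell$ and hence its direction $T$.

So we have a system with $|A|=3n^3c$.

The set $N(A)$ consists of 3-faces and edges of cells. Each cell has $n^3+6n^2$ faces of dimension 3. It has $2n^3$ edges of the form $e\times\{t\}$, and by (3) each of these lies in $n$ cells. The remaining edges have the form $\{\mathbf p\}\times e'$, and there are at most $|Y|^rLn^L=nc$ of them in total. The ratio is therefore at most
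$$\frac{(n^3+6n^2)+2n^2+n}{3n^3},$$
which is less than $1/2$ for $n=18$. ∎

Lemmas 3, 6 and 7 cover all odd $d\ge7$. **This completes the proof of Theorem A.**

## 5. Simple and simplicial polytopes

Let $\Delta$ be a finite simplicial complex, including the empty face, whose facets all have $d\ge2$ vertices. A *ridge* is a face with $d-1$ vertices, and a *hinge* is a face with $d-2$ vertices. An ordering $F_1,\dots,F_m$ of the facets is a *shelling* if every face of $F_j$ that lies in an earlier facet is contained in a ridge of $F_j$ that lies in an earlier facet.

**Theorem 8.** *Suppose that $\Delta$ is shellable and that every ridge lies in exactly two facets. Then the cover graph of its face poset, with a top element $\hat1$ added, is Hamiltonian.*

By [3], this gives Theorem B for simplicial polytopes of dimension at least 2. Polarity preserves the cover graph and gives the simple case. In dimension 1, the cover graph is a 4-cycle.

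*Proof.* Fix a shelling, and let $\Delta_j$ be the complex generated by $F_1,\dots,F_j$. A *boundary ridge* of $\Delta_j$ is a ridge lying in exactly one of these facets. The link of a hinge in $\Delta_j$ is a graph of maximum degree at most 2, and the shelling condition makes it connected. It is thus a path or a cycle, and so

$$\text{every hinge lies in zero or two boundary ridges of }\Delta_j.\tag{4}$$

**The invariant.** For $1\le j<m$ we construct a Hamiltonian path in the cover graph of $\Delta_j$. It starts at $F_1$ and ends at a boundary ridge, called the *root*. For every other boundary ridge $R$, we also choose a hinge $\eta(R)\subset R$. The *successor* of $R$ is the other boundary ridge containing $\eta(R)$, which exists by (4). We require:

1. the arc between $R$ and $\eta(R)$ belongs to the path;
2. from every boundary ridge, repeatedly taking successors leads to the root.

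**The new faces.** Put $F=F_j$. Call a face of $F$ *old* if it lies in an earlier facet, and *new* otherwise. Let $U=\{y\in F:F-y\text{ is new}\}$. By the shelling condition, the new faces are exactly the sets $F\setminus S$ with $S\subseteq U$.

Suppose $U\ne\emptyset$, and order it arbitrarily as $y_1,\dots,y_k$. The binary reflected Gray code gives a path $G$ through all new faces, from $F$ to $F-y_k$, containing the arcs
$$\{F-y_i,\ F-y_i-y_{i+1}\}\qquad(1\le i<k).$$
Explicitly, start with $(F,F-y_1)$. To pass from $i$ to $i+1$, append the reverse of the current path with $y_{i+1}$ deleted from every face.

Whenever we use $G$, we set $\eta(F-y_i)=F-y_i-y_{i+1}$ for $i<k$. The successor of $F-y_i$ is then $F-y_{i+1}$, so every new ridge leads to $F-y_k$. For $j=1$, this establishes the invariant with root $F-y_k$.

**The induction step.** Let $1<j<m$. The boundary ridges of $\Delta_j$ arise from those of $\Delta_{j-1}$ by removing the old ridges of $F$ and adding the new ones. There is at least one old ridge, since the empty face is old.

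There is also a new ridge. Otherwise every hinge of $F$ would lie in two old ridges of $F$. By (4), no successor relation would join a ridge in $F$ to one outside $F$, in either direction. By property 2, all boundary ridges of $\Delta_{j-1}$ would then lie in $F$. Thus $\Delta_j$ would have no boundary ridge, although $F_{j+1}$ must contain one.

Every surviving boundary ridge other than the root keeps its hinge. If its successor was not a ridge of $F$, that successor is unchanged. If its successor was a ridge of $F$, its hinge lies in a second ridge of $F$. This second ridge is new by (4), and it becomes the successor. Hence every surviving ridge leads either to a new ridge or to the surviving root.

*Case 1: the root is a ridge of $F$.* Order $U$ arbitrarily, append $G$ to the path, and make $F-y_k$ the root. Both properties hold.

*Case 2: the root is not a ridge of $F$.* Among the old ridges of $F$, choose $R$ with the fewest successor steps to the root in $\Delta_{j-1}$. Let $R'$ be its successor. The route from $R'$ to the root contains no ridge of $F$, so it is unchanged in $\Delta_j$.

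Write $R=F-x$ and $\eta(R)=F-x-y$. The ridge $F-y$ is new, since otherwise it would equal $R'$ by (4). Order $U$ so that $y_k=y$. Replace the arc between $R$ and $\eta(R)$ by
$$R,\ \underbrace{F,\ \dots,\ F-y}_{G},\ F-x-y.$$
Keep the root, and set $\eta(F-y)=F-x-y$.

The result is a Hamiltonian path in the cover graph of $\Delta_j$. The only deleted arc belonged to $R$, which is no longer a boundary ridge, so property 1 holds. Every new ridge leads to $F-y$, then to $R'$, and then to the root. So property 2 holds as well.

**Closing the cycle.** All ridges of $F_m$ are old, so $F_m$ is the only face outside $\Delta_{m-1}$. The root of the path for $\Delta_{m-1}$ lies in a second facet, which must be $F_m$. Append $F_m$ and $\hat1$ to the path, and return to $F_1$. This is a Hamiltonian cycle. ∎
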